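# A short proof of the rigidity of strictly convex Euclidean domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, the same in every dimension $n\ge2$, of the theorem of Wang and Xie on scalar and mean curvature rigidity of strictly convex domains. One energy identity produces a harmonic spinor, without any index formula, and shows that it is parallel. Applied once more, the identity shows that the harmonic extension of the boundary map is an isometry.

## 1. Introduction

Let $n\ge 2$. Let $M\subset\mathbb R^n$ be a compact convex domain whose boundary is smooth with positive principal curvatures. Let $N$ be a compact connected Riemannian spin $n$-manifold with boundary $\Sigma$, which need not be connected. Mean curvature is the sum of the principal curvatures and is positive for a ball.

**Theorem 1** (Wang–Xie [WX]). *Let $f:(N,\Sigma)\to(M,\partial M)$ be a distance-non-increasing map of nonzero degree. If $\mathrm{Sc}_N\ge0$ and $H_\Sigma\ge H_{\partial M}\circ f$, then $f$ is an isometry.*

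We deduce this from the following statement, which involves only the boundary map.

**Theorem 2.** *Let $f:\Sigma\to\partial M$ have nonzero degree and satisfy $|df(X)|\le|X|$ for all $X\in T\Sigma$. If $\mathrm{Sc}_N\ge0$ and $H_\Sigma\ge H_{\partial M}\circ f$, then the harmonic extension $h:N\to\mathbb R^n$ of $f$ is an isometry onto $M$.*

As in [WX], the map $f$ is taken to be smooth. Section 6 treats Lipschitz maps, and also the weaker meaning of "strictly convex".

### Previous proofs

- Wang and Xie [WX] obtain a parallel spinor from Lott's work [Lo] when $n$ is even, and from index theory on manifolds with corners when $n$ is odd. They then prove that $N$ is flat, identify the second fundamental form, show that the boundary is connected, and analyse a developing map.
- Cecchini, Hirsch and Zeidler [CHZ] prove an index formula valid in both parities and an almost rigidity theorem. For $n\ge3$ they obtain rigidity for Lipschitz boundary maps [CHZ, Corollary 1.7].
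- Bär, Brendle, Chow and Hanke [BBCH], building on Brendle [Br], prove a more general theorem for maps $\Sigma\to\mathbb S^{n-1}$ and initial data sets. They use the holographic and Atiyah–Singer index theorems in odd dimensions and treat even dimensions separately. Chow [Ch] extends their theorem.
- G. Wang, J. Wang, Xie and Zhu [WWXZ] remove the spin assumption for $n\ge3$, using capillary hypersurfaces and dimension descent. In the equality case they first establish Ricci-flatness, the second fundamental form, and connectedness of the boundary. They then apply Reilly's formula to harmonic extensions.

### What is new

The rigidity statements are known. The contribution is the proof, which shortens both halves of the spinorial argument.

1. **Rigidity.** We apply the vanishing lemma that makes the spinor $s$ parallel a second time, to the section $c(\nabla\langle h,a\rangle)s-\hat c(a)s$. This shows directly that $dh$ is an isometry at every point. No flatness or Ricci-flatness argument is needed. Nor do we need the second fundamental form of $\Sigma$, connectedness of $\Sigma$, Reilly's formula, gluing, or a developing map.
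2. **Existence.** We need only that one Fredholm index is positive. We prove this by completing a square and testing on one Gaussian. There is no index theorem, cut-and-paste argument, change of metric, or distinction of parity.

Several ingredients are borrowed. The bundle and boundary condition are those of [Lo], in the form given in [CHZ]. The energy identity and the resulting estimate appear in various forms in [Lo, Br, CHZ, BBCH]. The deformation in Section 3 is Witten's [Wi]. For localization at the zeros of a vector field in scalar curvature comparison, see Tony [To] and compare the appendix of [CHZ]. Harmonic extension of the boundary map is an idea of Ros [Ro], also used in [HW, WWXZ].

We use no result of these papers. The outside inputs are the Dirichlet problem for harmonic functions and the three standard facts (L), (E), (H) stated below.

## 2. The setting and the energy identity

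Assume the hypotheses of Theorem 2. Orient $N$ so that $\deg f>0$, and fix a spin structure $P$. Let $\nu$ be the outward unit normal of $\Sigma$, and let $\|\cdot\|$ be the $L^2$ norm on $N$.

For $a\in\mathbb R^n$, define operators on $\Lambda^*\mathbb R^n$ by
$$c(a)=a\wedge{}-\iota_a,\qquad \hat c(a)=a\wedge{}+\iota_a .$$
The group $\mathrm{Spin}(n)$ acts on $\Lambda^*\mathbb R^n$ through $c$. This action preserves parity and commutes with every $\hat c(a)$. Hence the Euclidean vector bundle
$$S=P\times_{\mathrm{Spin}(n)}\Lambda^*\mathbb R^n=S^{\rm even}\oplus S^{\rm odd}$$
carries the spin connection $\nabla$, Clifford multiplication $c(X)$ for $X\in TN$, and *parallel* endomorphisms $\hat c(a)$ for $a\in\mathbb R^n$. The operators $c(X)$ are skew, the $\hat c(a)$ are symmetric, both reverse parity, and
$$c(X)^2=-|X|^2,\qquad \hat c(a)^2=|a|^2,\qquad c(X)\hat c(a)=-\hat c(a)c(X).$$
In particular, $\langle c(X)s,c(Y)s\rangle=\langle X,Y\rangle|s|^2$, and likewise for $\hat c$.

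Let $D=\sum_i c(e_i)\nabla_i$ be the Dirac operator, where $(e_i)$ is a local orthonormal frame. Along $\Sigma$ we take $e_n=\nu$. For a smooth map $u:\Sigma\to\mathbb S^{n-1}$, put
$$\mathcal H_u=\{s\in H^1(N,S):\ c(\nu)s=\hat c(u)s\ \text{ on }\Sigma\}.$$

**(L) The Lichnerowicz and Green formulas** [LM, II.5 and II.8]. We have $D^2=\nabla^*\nabla+\frac14\mathrm{Sc}_N$ and
$$\int_N\big(\langle Ds,r\rangle-\langle s,Dr\rangle\big)=\int_\Sigma\langle c(\nu)s,r\rangle .$$

**(E) Elliptic theory** [BB, Section 7, in particular Corollary 7.23]. Let $\chi$ be a smooth symmetric involution of $S|_\Sigma$ that anticommutes with $c(\nu)$ and commutes with $c(X)$ for $X\in T\Sigma$. Then $D$, with domain $\{s\in H^1:\chi s=s\text{ on }\Sigma\}$, is self-adjoint and Fredholm. Its kernel consists of smooth sections, and smooth sections are dense in its domain.

This applies to $\chi=\hat c(u)c(\nu)$, for which the domain is $\mathcal H_u$. Since this $\chi$ preserves parity, $\mathcal H_u$ splits into even and odd parts.

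**(H) Hopf's extension theorem** [GP, Chapter 3, §6]. If $W$ is a compact connected oriented $n$-manifold, every map $\partial W\to\mathbb R^n\setminus\{0\}$ of total degree zero extends to a map $W\to\mathbb R^n\setminus\{0\}$.

**Lemma 3** (energy identity). *For $s\in\mathcal H_u$,*
$$\|Ds\|^2=\|\nabla s\|^2+\frac14\int_N\mathrm{Sc}_N|s|^2+\frac12\int_\Sigma B_u(s),\tag{1}$$
*where*
$$B_u(s)=H_\Sigma|s|^2-\sum_{i<n}\big\langle c(e_i)s,\ \hat c(du(e_i))s\big\rangle .$$

*Proof.* We may assume that $s$ is smooth. Integrating the Lichnerowicz formula gives (1), with $B_u(s)$ replaced by
$$-2\langle c(\nu)Ds+\nabla_\nu s,\,s\rangle=-2\sum_{i<n}\langle\nabla_is,\ c(e_i)c(\nu)s\rangle .$$
Put $L=c(\nu)-\hat c(u)$, so that $Ls=0$ on $\Sigma$. For $i<n$ we have $L\nabla_is=-(\nabla_iL)s$ and
$$L^*c(e_i)s=c(e_i)\big(c(\nu)+\hat c(u)\big)s=2c(e_i)c(\nu)s .$$
So the boundary expression equals $\sum_{i<n}\langle(\nabla_iL)s,c(e_i)s\rangle$. This is $B_u(s)$, because $\nabla_iL=c(\nabla_i\nu)-\hat c(du(e_i))$. ∎

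## 3. Existence of a harmonic spinor

**Lemma 4.** *If a smooth map $u:\Sigma\to\mathbb S^{n-1}$ has degree $m>0$, then $Ds=0$ for some nonzero $s\in\mathcal H_u$.*

*Proof.* **The deformation.** Choose $m$ disjoint small geodesic balls in the interior of $N$, with centres $p_1,\dots,p_m$. On each ball let $F$ be a positively oriented normal coordinate chart, and on $\Sigma$ let $F=u$. The complement of the balls is connected, and $F$ has total degree $m-m=0$ on its boundary. By (H), after smoothing and shrinking the balls, $F$ extends to a smooth map $N\to\mathbb R^n$ that vanishes only at the centres. Put
$$D_t=D+t\,\hat c(F),\qquad Q=\sum_{i=1}^n c(e_i)\,\hat c(dF(e_i)),\qquad \rho=\tfrac12|F|^2 .$$

We have $D\hat c(F)+\hat c(F)D=Q$. For $s\in\mathcal H_u$, Green's formula with $r=\hat c(F)s$ therefore gives
$$2\int_N\langle Ds,\hat c(F)s\rangle=\int_N\langle Qs,s\rangle+\int_\Sigma|s|^2 .$$
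Expand $\|D_ts\|^2$ using this and (1). For large $t$, the term $t\int_\Sigma|s|^2$ dominates the boundary term of (1). Since $\mathrm{Sc}_N\ge0$, we obtain
$$\|D_ts\|^2\ge\int_N\Big(|\nabla s|^2+t^2|F|^2|s|^2+t\langle Qs,s\rangle\Big).\tag{2}$$

At a centre $p_k$, lift the coordinate frame to $P$. This identifies $S_{p_k}$ with $\Lambda^*\mathbb R^n$ and $c(\partial/\partial x_i)$ with $c(E_i)$, where $(E_i)$ is the standard basis. The operator $c(E_i)\hat c(E_i)$ is $+1$ on monomials containing $E_i$ and $-1$ on the others. Thus
$$Q(p_k)=2j-n\quad\text{on }\Lambda^j\mathbb R^n.\tag{3}$$

**A lower bound on odd sections.** Let $0\le\eta\le1$ be a cutoff supported in the balls and equal to $1$ near the centres. Put $V=(1-\frac1n)\eta\nabla\rho$. In the balls $|\nabla\rho|=|F|$, so
$$|F|^2-|V|^2\ge\tfrac1n|F|^2\ \text{ on }N,\qquad \operatorname{div}V(p_k)=n-1 .$$
Integration by parts gives
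$$0\le\|\nabla s+tV^\flat\otimes s\|^2=\int_N\Big(|\nabla s|^2+t^2|V|^2|s|^2-t(\operatorname{div}V)|s|^2\Big).$$
Together with (2), this yields
$$\|D_ts\|^2\ge\int_N\Big(\tfrac{t^2}{n}|F|^2|s|^2+t\big\langle(Q+\operatorname{div}V)s,s\big\rangle\Big).$$

By (3), $Q+\operatorname{div}V\ge1$ on $S^{\rm odd}$ at the centres. It is therefore at least $\frac12$ on $S^{\rm odd}$ in a neighbourhood of them. Outside that neighbourhood $|F|$ has a positive lower bound, and the $t^2$ term dominates. Hence, for large $t$,
$$\|D_ts\|^2\ge\tfrac t2\|s\|^2\qquad\text{for all odd }s\in\mathcal H_u.\tag{4}$$

**An even test section.** Choose a smooth even section $\sigma$ supported in the first ball, with $\sigma(p_1)=1\in\Lambda^0\mathbb R^n$. Put $s_t=e^{-t\rho}\sigma$. In the coordinates $x=F$ we have $\nabla\rho=\sum x_i\,\partial/\partial x_i$, so
$$D_ts_t=e^{-t|x|^2/2}\Big(D\sigma+t\sum_i x_i\big(\hat c(E_i)-c(\partial/\partial x_i)\big)\sigma\Big).$$
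Since $\hat c(E_i)1=c(E_i)1$, the sum is $O(|x|^2)$. Thus
$$|D_ts_t|\le C(1+t|x|^2)e^{-t|x|^2/2}.$$
The substitution $y=\sqrt t\,x$ shows that $\|D_ts_t\|^2=O(t^{-n/2})$ and that $t^{n/2}\|s_t\|^2$ has a positive limit. Therefore
$$\|D_ts_t\|\le C'\|s_t\|\qquad\text{for large }t,\tag{5}$$
with $C'$ independent of $t$.

**Conclusion.** Let $D_t^+$ and $D_t^-$ be the restrictions of $D_t$ to the even and odd parts of $\mathcal H_u$. The operator $\hat c(F)$ is bounded and symmetric on $L^2$, and compact from $H^1$ to $L^2$. By (E), $D_t^+$ and $D_t^-$ are thus mutually adjoint Fredholm operators, with indices independent of $t$.

For large $t$, (4) shows that $D_t^+$ is surjective. If it were also injective, the $L^2$ operator norms would satisfy
$$\|(D_t^+)^{-1}\|=\|(D_t^-)^{-1}\|\le\sqrt{2/t},$$
which contradicts (5) for large $t$. Hence $\operatorname{ind}D_0^+=\operatorname{ind}D_t^+>0$, and $D$ has a nonzero kernel. ∎

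## 4. The vanishing lemma

From now on $u=G\circ f$, where $G:\partial M\to\mathbb S^{n-1}$ is the outward Gauss map. Then $\deg u=\deg f>0$. For $a\in\mathbb R^n$, write
$$f_a=\langle f,a\rangle,\qquad a^\top=a-\langle a,u\rangle u .$$

**Lemma 5.** *If $Ds=0$ and $s$ lies in $\mathcal H_u$ or in $\mathcal H_{-u}$, then $s$ is parallel. In the first case we also have*
$$c(\nabla^\Sigma f_a)s=\hat c(a^\top)s\quad\text{on }\Sigma,\ \text{ for all }a\in\mathbb R^n.\tag{6}$$

*Proof.* Fix $y\in\Sigma$. Let $a_1,\dots,a_{n-1}$ be orthonormal principal directions of $\partial M$ at $f(y)$, with principal curvatures $\kappa_j>0$. Put $X_j=\nabla^\Sigma f_{a_j}(y)$. At $y$ we have
$$|X_j|\le1,\qquad H_\Sigma\ge\sum_j\kappa_j,\qquad du(e_i)=\sum_j\kappa_j\langle X_j,e_i\rangle a_j .$$
Consequently,
$$B_{\pm u}(s)\ge\sum_j\kappa_j\Big(|s|^2\mp\langle c(X_j)s,\hat c(a_j)s\rangle\Big)\ge\frac12\sum_j\kappa_j\big|c(X_j)s\mp\hat c(a_j)s\big|^2 .\tag{7}$$

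So all terms on the right of (1) are nonnegative, and they vanish when $Ds=0$. This gives $\nabla s=0$. For $s\in\mathcal H_u$ it also gives (6) at $y$ for $a=a_1,\dots,a_{n-1}$. For $a=u(y)$, both sides of (6) vanish at $y$. The claim follows by linearity in $a$. ∎

## 5. Proof of the theorems

*Proof of Theorem 2.* By Lemmas 4 and 5 there is a parallel section $s\in\mathcal H_u$ with $|s|=1$ that satisfies (6). Fix $a\in\mathbb R^n$, write $h_a=\langle h,a\rangle$, and put
$$r=c(\nabla h_a)s-\hat c(a)s .$$

**Step 1: the equations for $r$.** Since $s$ is parallel and the Hessian of $h_a$ is symmetric, $Dr=-(\Delta h_a)s=0$. On $\Sigma$ the tangential parts of the two terms of $r$ cancel by (6), and $c(\nu)s=\hat c(u)s$. With $\phi=\partial_\nu h_a-\langle a,u\rangle$, we therefore have
$$Dr=0\ \text{ on }N,\qquad r=\phi\,\hat c(u)s\ \text{ on }\Sigma.\tag{8}$$

**Step 2: (8) forces $r=0$.** On $\Sigma$,
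$$c(\nu)r=-\phi\,\hat c(u)c(\nu)s=-\hat c(u)r .$$
So $r\in\mathcal H_{-u}$, and $r$ is parallel by Lemma 5.

For each $b\in\mathbb R^n$, the function $\langle r,\hat c(b)s\rangle$ is then constant on $N$. On $\Sigma$ it equals $\phi\langle u,b\rangle$. The map $u$ has nonzero degree, so it is onto, and $u\perp b$ at some point. The constant is therefore zero. As $b$ is arbitrary, $\phi=0$. Thus the parallel section $r$ vanishes on $\Sigma$, and hence on $N$.

**Step 3: $h$ is an isometry.** Taking norms in $c(\nabla h_a)s=\hat c(a)s$ gives $|\nabla h_a|=|a|$ for all $a$. So $dh:T_xN\to\mathbb R^n$ is a linear isometry at every point $x$.

The maximum principle for the functions $h_a$ and the convexity of $M$ give $h(N)\subset M$. Also $h(\Sigma)\subset\partial M$. By the inverse function theorem, $h:N\to M$ is a local diffeomorphism of manifolds with boundary. Since $N$ is compact, $h$ is a covering. Since $N$ is connected and $M$ is simply connected, $h$ is bijective, and so it is an isometry. ∎

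*Proof of Theorem 1.* The restriction $f|_\Sigma$ has the same degree as $f$. By Theorem 2, its harmonic extension $h$ is an isometry onto $M$. In the Hilbert–Schmidt norm, $|df|^2\le n=|dh|^2$. Since $h$ is harmonic and $f-h$ vanishes on $\Sigma$,
$$\int_N|d(f-h)|^2=\int_N|df|^2-\int_N|dh|^2\le0 .$$
Hence $f=h$. ∎

## 6. Two complements

The proof of the theorem of [WX] is complete. The following two extensions are independent of each other.

**Lipschitz maps.** *Theorems 1 and 2 hold when $f$ is only Lipschitz, with the bound on $df$ holding almost everywhere.*

It suffices to show that the boundary map is smooth, because the last computation in Section 5 is valid for Lipschitz $f$. By mollifying and normalizing $u$, choose smooth maps $u_k:\Sigma\to\mathbb S^{n-1}$ with $u_k\to u$ uniformly and $du_k\to du$ boundedly almost everywhere. For large $k$ we have $\deg u_k=\deg u$, so Lemma 4 gives $s_k\in\mathcal H_{u_k}$ with $Ds_k=0$ and $\|s_k\|_{H^1}=1$.

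A subsequence converges to some $s$, weakly in $H^1$ and strongly in $L^2(N)$ and $L^2(\Sigma)$. Then $c(\nu)s=\hat c(u)s$ on $\Sigma$, and (1) gives
$$\limsup_k\|\nabla s_k\|^2+\frac12\int_\Sigma B_u(s)\le0 .$$
The pointwise inequality (7) holds almost everywhere, so both terms vanish. Hence $s$ is nonzero and parallel, in particular smooth, and (6) holds almost everywhere.

Pair (6) with $c(X)s$, where $X$ is a smooth vector field tangent to $\Sigma$. Since $\hat c(u)s=c(\nu)s$ is orthogonal to $c(X)s$, we get
$$X(f_a)\,|s|^2=\langle\hat c(a)s,\ c(X)s\rangle\quad\text{almost everywhere.}$$
The right side is smooth, so $f|_\Sigma$ is smooth. This recovers [CHZ, Corollary 1.7].

**Boundaries without segments.** *For smooth $f$, Theorems 1 and 2 hold if the smooth convex hypersurface $\partial M$ is only assumed to contain no line segment.*

Now $\kappa_j\ge0$ and $G$ is a homeomorphism. By Sard's theorem, the set $U\subset\partial M$ where all $\kappa_j>0$ is dense. The only change in the proof is that (6) is at first known only on the nonempty set $f^{-1}(U)$.

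Let $Z\subset\Sigma$ be the closed set where (6) holds for all $a$. At a point of $Z$ we have $|\nabla^\Sigma f_a|=|a^\top|$, so $f$ is a local diffeomorphism there and $f^{-1}(U)$ is dense nearby. Thus $Z$ is also open.

If $\Sigma$ were disconnected, there would be a nonconstant harmonic function $w$ on $N$ that is locally constant on $\Sigma$. Then $r=c(\nabla w)s$ would be a nonzero solution of (8) with $\phi=\partial_\nu w$. This contradicts Step 2, which does not use (6). So $\Sigma$ is connected and $Z=\Sigma$.
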